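\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
{\theorembodyfont{\rm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
}

\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cJ{{\cal J}}
\def\cO{{\cal O}}
\def\Hom{{\rm Hom}}
\def\pf{\noindent{\em Proof.} }
\def\eop{\hfill$\Box$\medskip}

\title{Density of rational points on\\
intersections of four quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A geometrically irreducible variety $X$ over a number field $K$ has
{\em potentially dense} rational points if $X(K')$ is Zariski dense
for some finite extension $K'/K$. One can ask for more.
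The variety has the {\em Hilbert property} over $K$ if, for any finite
collection of dominant generically finite morphisms $\pi_j:Y_j\ra X$
of degree $\ge 2$ from irreducible $K$-varieties, the set
$X(K)\setminus\bigcup_j\pi_j(Y_j(K))$ is Zariski dense.
Every smooth Fano variety is expected to have potentially dense rational
points, and even to acquire the Hilbert property over a finite extension
(cf. \cite[Conjecture 1]{cheltsov-tschinkel}, \cite{corvaja-zannier}).

Potential density is clear for unirational varieties, but it is known
for few other Fano varieties. The main examples are quartic hypersurfaces
\cite{harris-tschinkel} and double Veronese cones \cite{bt-fibrations};
some sextic double solids and weighted hypersurfaces were added recently
\cite{cheltsov-tschinkel}. Smooth Fano intersections of at most three
quadrics are geometrically unirational. An intersection of four quadrics
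in $\P^n$ is Fano for $n\ge 8$. If $n\ge 10$ it contains a plane, and
projection from this plane shows that the general one is unirational.
For $n=9$ the general one contains no plane \cite{debarre-manivel}, and,
as far as we know, neither unirationality nor potential density has been
established. The circle method needs considerably more than ten variables
(see \cite{frei-madritsch}, \cite{myerson}, \cite{kim-yeon}).

\medskip

We prove that {\em every smooth complete intersection of four quadrics in
$\P^n$, $n\ge 9$, has the Hilbert property over a finite extension of $K$}
(Theorem \ref{thm:main}). In particular, its rational points are
potentially dense. The one remaining Fano case, $n=8$, is not reached by
our method, and we make no claim about unirationality.

The result follows from a criterion valid in any dimension
(Theorem \ref{thm:criterion}). A smooth projective simply connected variety
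has the Hilbert property over a finite extension, provided that every finite
set of divisors on it is horizontal for some genus one fibration.
No rational multisection is required, and nothing is assumed about the
singular fibers or the variation of the $j$-invariant.

From \cite{bt-enriques} and \cite{bt-fibrations} we take the class map of a
genus one fibration and the use of Merel's theorem. Potential density on
surfaces with two elliptic pencils is treated in \cite{bt-enriques}.
The idea of deriving the Hilbert property from several elliptic fibrations
and Faltings' theorem is due to Corvaja and Zannier \cite{corvaja-zannier}.
It was developed in \cite{demeio} and \cite{dsw}, whose criteria for surfaces
are the closest predecessors of ours. Our fibrations are attached to lines,
as in \cite{harris-tschinkel}. Their construction is modeled on the conic
bundle structure of an intersection of three quadrics in $\P^6$
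\cite{beauville}.

\section{Genus one fibrations - Generalities}

Let $k\subset\C$ be the algebraic closure of the number field $K$, and let $X$
be a smooth projective geometrically irreducible variety over $K$.
Divisors and maps are defined over $k$, unless another field is named.

A {\em genus one fibration} on $X$ is a dominant rational map
$\varphi:X\dra B$ whose generic fiber is birational to a smooth projective
geometrically irreducible curve of genus one. After shrinking $B$ we may assume
that $B$ is smooth and that $X$ is birational over $B$ to a smooth projective
family $\cE\ra B$ of curves of genus one. We write $U_\varphi\subset X$ for the
largest open set on which $X\dra\cE$ is an open embedding, and regard it
also as a subset of $\cE$. We view $k(B)$ as a subfield of $k(X)$.
It is algebraically closed in $k(X)$.

\subsection{Multisections}

A {\em multisection} is a prime divisor of $\cE$ which dominates $B$.
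A prime divisor $\Delta\subset X$ is {\em horizontal} for $\varphi$ if it
dominates $B$, and {\em vertical} otherwise. The valuation of a horizontal
divisor is trivial on $k(B)$, so it is the valuation of a closed point of the
generic fiber of $\cE$. Thus a horizontal divisor meets $U_\varphi$ and
determines a multisection.

The Jacobian fibration $\cJ\ra B$ acts on $\cE$ by translations.
Fix a line bundle ${\cal A}$ on $\cE$ of degree $d>0$ on the fibers.
Following \cite{bt-enriques}, define the {\em class map}
$$
\tau:\cE\ra\cJ,\qquad \tau(x)=[\,d\cdot x-{\cal A}|_{\cE_{\varphi(x)}}\,].
$$
For $m\ge 0$ put
$$
\mu_m:\cE\ra\cE,\qquad \mu_m(x)=x+m\,\tau(x).
$$
If a zero of $\tau$ is taken as the origin of a fiber, then $\tau$ becomes
multiplication by $d$ and $\mu_m$ becomes multiplication by $1+md$.
Hence both maps are finite and \'etale, and $\deg\mu_m=(1+md)^2$.
We say that $\varphi$ is defined over $K$ if $B$, $\cE$, ${\cal A}$ and the map
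$X\dra\cE$ are. This always holds after a finite extension of $K$.

\begin{defn}
A {\em torsion divisor} of $\varphi$ is a horizontal prime divisor $T\subset X$
on which $N\tau$ vanishes for some $N>0$.
\end{defn}

Torsion divisors exist. Indeed, the divisors $\tau^{-1}(\cJ[N])$ are finite and
\'etale over $B$ and their union is Zariski dense, so one of them meets
$U_\varphi$.

By Merel's theorem \cite{merel}, the torsion subgroups of elliptic curves over
number fields of bounded degree have bounded order. We need two consequences.

\begin{lm}\label{lm:merel}
Let $\varphi$ be defined over $K$.
\begin{enumerate}
\item[(a)] For each $e$, the points $x\in\cE(k)$ of degree $\le e$ over $K$
such that $\tau(x)$ is torsion are not Zariski dense.
\item[(b)] Let $g:S\ra\cE$ be a morphism over $K$, where $S$ is geometrically
irreducible and $S(K)$ is dense. Suppose that $\tau(g(s_0))$ has infinite order
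for some $s_0\in S(k)$. Then $K$-rational points are dense in $S\times_B\cE$.
\end{enumerate}
\end{lm}

\pf
There is an $N$, depending only on $e$ and $K$, such that the points in (a) lie
on the divisor $\tau^{-1}(\cJ[N])$. For (b), take this $N$ for $e=1$.
The condition $N\tau(g(s))\ne 0$ defines an open subset of $S$ containing $s_0$.
If $s$ is a $K$-point of this subset, then $\tau(g(s))$ has infinite order.
The points $\mu_m(g(s))$, $m\ge 0$, are then distinct $K$-points of the fiber
over $s$.
\eop

\subsection{Chains of fibers}

\begin{defn}
Genus one fibrations $\varphi_i:X\dra B_i$, $1\le i\le s$, are
{\em independent} if $\bigcap_i k(B_i)=k$ inside $k(X)$.
\end{defn}

Given independent fibrations, choose a nonempty affine open set
$X^\circ\subset\bigcap_iU_{\varphi_i}$, and read the indices of the fibrations
modulo $s$. Put
$$
C_j=\{(x_0,\dots,x_j)\in (X^\circ)^{j+1}\mid
\varphi_l(x_{l-1})=\varphi_l(x_l)\ \mbox{ for }\ 1\le l\le j\}.
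$$
The projection $C_j=C_{j-1}\times_{B_j}X^\circ\ra C_{j-1}$ is smooth and
surjective, with geometrically irreducible fibers. So $C_j$ is irreducible, and
so is its fiber $C_j(x_0)$ over any starting point $x_0$.
The next lemma is a special case of the theory of quotients by chains of
subvarieties (cf. \cite[IV.4]{kollar}). We give a direct proof.

\begin{lm}\label{lm:chains}
For large $j$ the map $C_j\ra X^\circ\times X^\circ$ given by $(x_0,x_j)$
is dominant.
\end{lm}

\pf
Let $R_j$ be the closure of its image. It is irreducible and contains the
diagonal. Repeating the last point of a chain shows that $R_j\subset R_{j+1}$.
Hence $R_j=R$ is independent of $j$ for large $j$.

The image of $C_j$ is the full preimage of a subset of $X^\circ\times B_j$
under the smooth, hence open, map ${\rm id}\times\varphi_j$.
Therefore, for every $i$, the variety $R$ is the scheme-theoretic preimage of a
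closed subvariety of $X^\circ\times B_i$.
Consider the generic fiber of the second projection $R\ra X^\circ$.
Its ideal in $k[X^\circ]\otimes_k k(X)$ is thus defined over each of the
subfields $k(B_i)\subset k(X)$. An ideal has a smallest field of definition,
so this one is defined over $k$. This means that $R=R'\times X^\circ$ for some
$R'\subset X^\circ$. Since $R$ contains the diagonal, $R'=X^\circ$.
\eop

\begin{prop}\label{prop:density}
Let $\varphi_1,\dots,\varphi_s$ be independent genus one fibrations on $X$. Then
\begin{enumerate}
\item[(a)] rational points on $X$ are potentially dense;
\item[(b)] only finitely many prime divisors of $X$ are vertical for all the
$\varphi_i$.
\end{enumerate}
\end{prop}

\pf
Fix $j$ as in Lemma \ref{lm:chains}. There is a nonempty open set
$X^*\subset X^\circ$ such that, for $x_0\in X^*$, the endpoint map
$C_j(x_0)\ra X^\circ$ is dominant.

(a) Extend $K$ so that $X^\circ$ and the fibrations are defined over $K$.
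A finite map from $X$ onto a projective space shows that the points of $X$ of
some bounded degree over $K$ are dense. By Lemma \ref{lm:merel}(a) there is
an $x_0\in X^*(k)$ such that $\tau_i(x_0)$ has infinite order for each of the
class maps $\tau_i$. Extend $K$ again so that $x_0\in X(K)$.

We show by induction on $l$ that $K$-points are dense in $C_l(x_0)$.
This is clear for $l=0$. For the inductive step apply Lemma \ref{lm:merel}(b)
to $\varphi_l$, with $S=C_{l-1}(x_0)$, with $g$ the endpoint map, and with
$s_0=(x_0,\dots,x_0)$. The variety $C_l(x_0)$ is open in $S\times_{B_l}\cE_l$,
which proves the claim. Taking $l=j$, we see that $X(K)$ is dense.

(b) Let $\Delta$ be vertical for all $\varphi_i$, and suppose that it contains
a point $x_0\in X^*$. Put $\Delta^\circ=\Delta\cap X^\circ$.
The map $\varphi_i:X^\circ\ra B_i$ is smooth and its nonempty fibers are
irreducible. So the preimage of the closure of $\varphi_i(\Delta^\circ)$ is an
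irreducible proper closed subset of $X^\circ$. It contains the divisor
$\Delta^\circ$, and hence equals $\Delta^\circ$. Thus every chain starting at
$x_0$ stays in $\Delta$, which contradicts $x_0\in X^*$.
It follows that $\Delta$ is a component of $X\setminus X^*$.
\eop

\subsection{Covers}

By a {\em cover} of $X$ we mean a dominant generically finite map
$\pi:Y\dra X$ of degree $e\ge 2$, where $Y$ is irreducible over $k$.
We identify covers which are birational over $X$. Ramification always refers to
the normalization in $k(Y)$.

\begin{defn}
A cover is {\em $\varphi$-ramified} if it is ramified along some multisection
of $\cE\ra B$.
\end{defn}

A cover ramified along a horizontal divisor of $X$ is $\varphi$-ramified.
Let $E$ be the generic fiber of $\cE\ra B$, and let $Y_\eta$ be its
normalization in $k(Y)$. Then $Y$ is $\varphi$-ramified if and only if
$Y_\eta\ra E$ is not \'etale. The geometric components of $Y_\eta$ are conjugate
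over $k(B)$. So in this case all of them are ramified over $E$, and have genus
$\ge 2$.

Regard $\mu_m$ as a rational self-map of $X$. If $e$ divides $m$, then $e$ is
prime to $\deg\mu_m$. Hence the pullback $\mu_m^*Y$ is again irreducible, and is
a cover of $X$ of degree $e$.

\begin{lm}\label{lm:unramified}
If $Y$ is not $\varphi$-ramified and $e$ divides $m$, then $\mu_m^*Y$ and $Y$
are the same cover of $X$.
\end{lm}

\pf
Let $F$ be the algebraic closure of $k(B)$ in $k(Y)$. Then $Y_\eta$ is a
geometrically irreducible curve over $F$, and $\pi:Y_\eta\ra E_F$ is \'etale of
some degree $e'$ dividing $e$. So $Y_\eta$ has genus one. The map $\pi$ is
equivariant for the induced isogeny $\nu$ of Jacobians, which has degree $e'$.
Let $\hat\nu$ be the dual isogeny, and define $\mu':Y_\eta\ra Y_\eta$ by
$$
\mu'(y)=y+\frac{m}{e'}\,\hat\nu\bigl(\tau(\pi(y))\bigr).
$$
Since $\nu\hat\nu=e'$, we have $\pi\circ\mu'=\mu_m\circ\pi$.
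Thus $(\pi,\mu')$ is a rational map $Y\dra\mu_m^*Y$ over $X$.
Both covers have degree $e$, so it is birational.
\eop

The following lemma moves ramification from one fibration to another.
Its proof uses Betti coordinates (cf. \cite{cmz}).

\begin{lm}\label{lm:transfer}
Let $\varphi:X\dra B$ and $\varphi_0:X\dra B_0$ be genus one fibrations.
Assume that some torsion divisor $T$ of $\varphi$ is horizontal for $\varphi_0$.
Let $Y$ be a $\varphi$-ramified cover of degree $e$, and let $\mu_m$ be the
self-maps attached to $\varphi$. Then $\mu_m^*Y$ is $\varphi_0$-ramified for all
sufficiently large multiples $m$ of $e$.
\end{lm}

\pf
Let $M\subset\cE$ be a multisection along which $Y$ is ramified.
As $\mu_m$ is finite and \'etale, $\mu_m^*Y$ is ramified along every component of
$\mu_m^{-1}(M)$. Put $U=U_\varphi\cap U_{\varphi_0}$. It suffices to find a fiber
of $\varphi_0|_U$ whose intersection with $\mu_m^{-1}(M)$ has an isolated point.
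Indeed, a component of $\mu_m^{-1}(M)$ through such a point defines a prime
divisor of $X$. This divisor has the same dimension as $B_0$, so it dominates
$B_0$ by the theorem on fiber dimensions.

The divisor $T$ is horizontal for both fibrations, so it meets $U$.
Choose a general point $t\in (T\cap U)(\C)$. Then $\varphi_0|_T$ is \'etale at
$t$, and $M\ra B$ is finite and \'etale over a neighborhood of $\varphi(t)$.
Let $\gamma:D\ra U(\C)$ be a holomorphic parametrization, by a small disc, of the
fiber of $\varphi_0$ near $t=\gamma(0)$. It is transversal to $T$.

Over a small ball $\Omega\subset B(\C)$ around $\varphi(t)$, choose a holomorphic
section $\sigma$ of $M\ra B$, and a holomorphic section of $\cE\ra B$ on which
$\tau$ vanishes. Take the latter as the origin of the fibers.
Real coordinates with respect to a basis of the period lattice give a map
$$
\beta:\cE|_\Omega\ra\R^2/\Z^2
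$$
such that $(\varphi,\beta)$ is a diffeomorphism onto $\Omega\times\R^2/\Z^2$, and
$$
\beta\circ\mu_m=\ell\beta,\qquad \ell=1+md .
$$
On $T$ the map $\beta$ takes torsion values of bounded order. So near $t$ the
divisor $T$ is a level set of $\beta$. By transversality, $\beta\circ\gamma$ is a
local diffeomorphism at $0$.

Shrink $D$, and let $f,g:D\ra\R^2$ be lifts of $\beta\circ\gamma$ and of
$\beta\circ\sigma\circ\varphi\circ\gamma$. We may assume that $g$ and its first
derivatives are bounded. For $z\in D$ we have
$$
\mu_m(\gamma(z))\in\sigma(\Omega)
\quad\Longleftrightarrow\quad
f(z)-\frac1\ell\, g(z)\in\frac1\ell\,\Z^2 .
$$
The maps $f-g/\ell$ converge to $f$ in the $C^1$ topology. By the inverse function
theorem, for large $\ell$ they are injective on a fixed neighborhood of $0$, and
the image of this neighborhood contains a fixed ball around $f(0)$.
For large $\ell$ this ball meets $\frac1\ell\Z^2$. So the displayed condition has
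an isolated solution $z$. Since $\sigma(\Omega)$ is open in $M(\C)$, the point
$\gamma(z)$ is isolated in $\gamma(D)\cap\mu_m^{-1}(M)$.
\eop

\begin{thm}\label{thm:criterion}
Let $X$ be a smooth projective geometrically irreducible variety over a number
field $K$, with $X_k$ simply connected. Assume that
\begin{enumerate}
\item[$(*)$] for every finite set of prime divisors of $X_k$ there is a genus one
fibration on $X_k$ for which all of them are horizontal.
\end{enumerate}
Then $X$ has the Hilbert property over a finite extension of $K$.
\end{thm}

\pf
We first choose finitely many fibrations. Suppose that a nonconstant function $h$
lies in $k(B_1)\cap\dots\cap k(B_i)$ for the fibrations chosen so far.
By $(*)$ there is a fibration $\varphi_{i+1}$ for which some pole of $h$ is
horizontal. Then $h\notin k(B_{i+1})$, so the intersection of the fields becomes
smaller. These intersections are algebraically closed in $k(X)$, so the
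transcendence degree drops. After finitely many steps we have independent
fibrations. By Proposition \ref{prop:density}(b) and $(*)$, we can add one more
and obtain independent fibrations $\varphi_1,\dots,\varphi_s$ such that
{\em every} prime divisor of $X$ is horizontal for at least one of them.

Pick a torsion divisor $T_i$ of each $\varphi_i$. By $(*)$ there is a fibration
$\varphi_0$ for which $T_1,\dots,T_s$ are horizontal.
Extend $K$ so that $\varphi_0,\dots,\varphi_s$ are defined over $K$ and $X(K)$ is
dense, using Proposition \ref{prop:density}(a). We claim that $X$ has the Hilbert
property over this field.

Let $\pi_j:Y_j\ra X$ be finitely many morphisms as in the definition of the
Hilbert property. If $Y_j$ is not geometrically irreducible, then its $K$-points
are not dense. So we may assume that all the $Y_j$ are covers.
Let $X_1\subset X$ be any nonempty open set, defined over $K$, over which they are
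finite and \'etale. We must find a point of $X_1(K)$ which lifts to no $Y_j(K)$.

Write $\mu^{(i)}_m$ for the self-maps attached to $\varphi_i$.
We choose $m_s,\dots,m_1$ in turn, so that the maps
$$
w_s={\rm id},\qquad w_{i-1}=w_i\circ\mu^{(i)}_{m_i}
$$
have the following property:
\begin{quote}
for each $j$, the pullback $w_i^*Y_j$ is a cover which is $\varphi_l$-ramified
for some $l$ with $0\le l\le i$.
\end{quote}
Since $X_k$ is simply connected, purity of the branch locus shows that each $Y_j$
is ramified along a prime divisor of $X$. This divisor is horizontal for some
$\varphi_l$, which gives the property for $i=s$.
Assume it for some $i\ge 1$, and let $m_i$ be a large common multiple of the
degrees of the covers. If $w_i^*Y_j$ is $\varphi_i$-ramified, then $w_{i-1}^*Y_j$
is $\varphi_0$-ramified by Lemma \ref{lm:transfer}. Otherwise $w_i^*Y_j$ is
$\varphi_l$-ramified for some $l<i$, and $w_{i-1}^*Y_j$ is the same cover by
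Lemma \ref{lm:unramified}. This completes the induction.

The dominant map $w=w_0$ is defined over $K$. Choose a nonempty open set
$X_2\subset U_{\varphi_0}$, defined over $K$, on which $w$ is a morphism to $X_1$.
Put $Y_j'=X_2\times_XY_j$. These varieties are finite and \'etale over $X_2$, and
are $\varphi_0$-ramified covers of $X$. Hence, for $b$ in a nonempty open subset
of $B_0$, every geometric component of the fiber $(Y_j')_b$ is a curve of
geometric genus $\ge 2$. If $b$ is a $K$-point of this subset, then $(Y'_j)_b(K)$
is finite by Faltings' theorem \cite{faltings}.

By the density of $X(K)$ and Lemma \ref{lm:merel}(a), there is an $x\in X_2(K)$
such that $b=\varphi_0(x)$ lies in this open subset and $\tau_0(x)$ has infinite
order. The fiber $(X_2)_b$ then has infinitely many $K$-points. One of them, say
$x'$, lifts to no $Y_j'(K)$. So $w(x')\in X_1(K)$ lifts to no $Y_j(K)$.
\eop

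\section{Intersections of four quadrics}

We begin with some standard facts, working over $k$.
Let $V$ and $W$ be vector spaces of dimensions $n+1\ge 10$ and $4$.
Let $Q:V\ra W$ be a quadratic map such that $X=\{Q=0\}\subset\P(V)$ is a smooth
complete intersection. Put
$$
\langle v,v'\rangle=Q(v+v')-Q(v)-Q(v')\in W .
$$
The variety $X$ has degree $16$ and dimension $\ge 5$. By the Lefschetz theorems
it is simply connected, and its Picard group and $H^4(X(\C),\Z)$ are generated by
the hyperplane class and by its square, respectively. Consequently every prime
divisor of $X$ is ample, every hyperplane section is irreducible, and every
subvariety of codimension $\le 2$ has degree divisible by $16$.

Let $L=\P(U)\subset X$ be a line. The exact sequence
$$
0\ra N_{L/X}\ra (V/U)\otimes\cO_L(1)\ra W\otimes\cO_L(2)\ra 0
$$
identifies $H^0(N_{L/X}(-1))$ with the kernel of the linear map
$$
\alpha_L:V/U\ra\Hom(U,W),\qquad v\mapsto\langle\,\cdot\,,v\rangle .
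$$

Until Theorem \ref{thm:main} we assume that $n=9$. Then $N_{L/X}$ has rank $4$ and
degree $0$, and the source and target of $\alpha_L$ both have dimension $8$.

\begin{lm}\label{lm:lines}
For every $p\in X$, the family of lines of $X$ through $p$ is nonempty and has
dimension $\le 1$.
\end{lm}

\pf
This family is the zero set of four quadrics in $\P(T_pX)=\P^4$, so it is
nonempty. Suppose that it has a component $S$ of codimension $c\le 2$.
Then $S$ is also a component of the zero set of $c$ general linear combinations of
these quadrics. By B\'ezout's theorem, $\deg S\le 2^c\le 4$.
The cone over $S$ with vertex $p$ is a subvariety of $X$ of codimension $c$ and of
the same degree. This is impossible, as that degree must be divisible by $16$.
\eop

\begin{defn}
A line $L\subset X$ is {\em good} if $\alpha_L$ is an isomorphism and some point of
$L$ lies on only finitely many lines of $X$.
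\end{defn}

\begin{lm}\label{lm:good}
Every line through a general point of $X$ is good. If $L$ is good, then the family
of lines of $X$ meeting $L$ has dimension $\le 1$.
\end{lm}

\pf
In characteristic zero, every line $L$ through a general point $p$ is free
\cite[II.3.10--3.11]{kollar}. So $N_{L/X}$ is globally generated of degree $0$,
hence trivial, and $H^0(N_{L/X}(-1))=0$. This space is the kernel of $\alpha_L$.
It is also the tangent space at $L$ to the family of lines through $p$.
The first assertion follows.

If $L$ is good then, by semicontinuity, all but finitely many points of $L$ lie on
only finitely many lines. Lemma \ref{lm:lines} applies to the remaining points.
\eop

Let $G$ be the Grassmannian of two-dimensional subspaces of $W$.
It has dimension $4$.

\begin{prop}\label{prop:fibration}
Let $n=9$, and let $L=\P(U)$ be a good line. Then
$$
\varphi_L:X\dra G,\qquad [v]\mapsto\langle U,v\rangle ,
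$$
is a genus one fibration. Every prime divisor of $X$ which does not contain $L$ is
horizontal for $\varphi_L$.
\end{prop}

\pf
Choose a complement to $U$ in $V$, and identify it with $\Hom(U,W)$ by means of
$\alpha_L$. Let $q$ be the restriction of $Q$ to this complement. Then
$$
Q(u+A)=Au+q(A),\qquad u\in U,\quad A\in\Hom(U,W).
$$
The blow-up of $\P(V)$ along $L$ is a $\P^2$-bundle over $\P^7=\P(\Hom(U,W))$.
Its fiber over $[A]$ is the plane of points $[u+tA]$, with homogeneous coordinates
$[u:t]$. Let $\tilde X$ be the subscheme of the blow-up given by the four equations
$$
Au+t\,q(A)=0 .
$$
Away from $t=0$ it is $X\setminus L$. Its intersection with $t=0$ is the scheme
$\{Au=0\}\subset L\times\P^7$, which is a $\P^3$-bundle over $L$.
So along $t=0$ the tangent spaces of $\tilde X$ have dimension $\le 5$, while every
component of $\tilde X$ has dimension $\ge 5$. It follows that $\tilde X$ is smooth
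and irreducible. The birational morphism $\epsilon:\tilde X\ra X$ has a single
exceptional divisor, which maps onto $L$.

Consider the $4\times 3$ matrix $P(A)=(A\,|\,q(A))$. Let $Z\subset\P^7$ be the set
where it has rank $1$. For $[A]\in Z$ the kernel of $P(A)$ is a line of $X$.
This line lies in the plane spanned by $L$ and $[A]$, and differs from $L$ because
$A\ne 0$. So it meets $L$ and determines $[A]$. By Lemma \ref{lm:good},
$$
\dim Z\le 1 .
$$

Now define the closed subscheme
$$
\cF=\{([A],\Lambda)\in\P^7\times G\mid A(U)\subset\Lambda,\ \ q(A)\in\Lambda\}.
$$
Thus $\tilde X$ records a kernel vector of $P(A)$, and $\cF$ records a plane
containing its image. Locally on $\P^7\setminus Z$ some $2\times 2$ minor of $P(A)$
is invertible. Row and column operations then bring $P(A)$ to the block form
$$
\begin{pmatrix} I_2&0\\ 0&c\end{pmatrix},
$$
where $c$ is a column of two functions. In these coordinates both $\tilde X$ and
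$\cF$ project isomorphically onto the scheme $\{c=0\}$.
Let $\cF_Z$ denote the part of $\cF$ over $Z$. We have shown that
$\cF\setminus\cF_Z$ is isomorphic to an open subset of $\tilde X$.
Under this isomorphism the projection to $G$ agrees with $\varphi_L$ where $A$ is
injective. The latter is a dense open condition, because the matrices $A$ of rank
one form a fourfold in $\P^7$.

The fiber $\cF_\Lambda$ over $\Lambda\in G$ is given in
$\P(\Hom(U,\Lambda))=\P^3$ by the vanishing of $q(A)$ in $W/\Lambda$, that is, by two
quadrics. In particular, $\cF\ra G$ is surjective.
The fibers of $\cF_Z\ra Z$ are projective planes, so $\dim\cF_Z\le 3<\dim G$.
Hence a general $\cF_\Lambda$ is disjoint from $\cF_Z$, and lies in the smooth
irreducible fivefold $\cF\setminus\cF_Z$. By generic smoothness it is a smooth curve.
Being an intersection of two quadrics in $\P^3$, it is connected of genus one.
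So $\varphi_L$ is a genus one fibration.

Finally, let $\Delta\subset X$ be a prime divisor not containing $L$.
Then $\epsilon^{-1}(\Delta)$ does not contain the exceptional divisor, so it is the
strict transform of $\Delta$. A general $\cF_\Lambda$ is a complete curve in
$\tilde X$ which is not contained in the exceptional divisor. Its image in $X$ is a
complete curve, and so meets the ample divisor $\Delta$. Thus the strict transform of
$\Delta$ meets the general fiber $\cF_\Lambda$, and $\Delta$ is horizontal.
\eop

\begin{thm}\label{thm:main}
Let $X\subset\P^n$, $n\ge 9$, be a smooth complete intersection of four quadrics over
a number field $K$. Then $X$ has the Hilbert property over a finite extension of $K$.
In particular, rational points on $X$ are potentially dense.
\end{thm}

\pf
By Theorem \ref{thm:criterion} it is enough to verify $(*)$.
Let $\Delta_1,\dots,\Delta_r$ be prime divisors of $X_k$.
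If $n=9$, take a line through a general point of $X$. It is good and lies in no
$\Delta_j$, so Proposition \ref{prop:fibration} gives the required fibration.

Let $n>9$. Choose a general linear subspace $\Pi\simeq\P^9$. Then $X\cap\Pi$ is a
smooth fivefold contained in no $\Delta_j$. Choose a good line $L=\P(U)$ of
$X\cap\Pi$ which lies in no $\Delta_j$, and a hyperplane $\Pi_0$ of $\Pi$ containing
$L$. Let $\rho:\P^n\dra\P^{n-9}$ be the projection from $\Pi_0$.
For $a\in\P^{n-9}$, let $X_a$ be the intersection of $X$ with the corresponding
$\P^9\supset\Pi_0$. Every $X_a$ contains $L$.
The conditions that $X_a$ be a smooth fivefold and that $L$ be a good line of $X_a$
are open in $a$. They hold for $X\cap\Pi$, and hence for general $a$.

Consider the map
$$
\psi:X\dra G\times\P^{n-9},\qquad
[v]\mapsto\bigl(\langle U,v\rangle,\ \rho([v])\bigr).
$$
For general $a$, its restriction to $X_a\setminus\Pi_0$ is the fibration $\varphi_L$
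of $X_a$. So $\psi$ is a genus one fibration.

Since $\Delta_j$ is ample and does not contain $L$, the intersection
$\Delta_j\cap X_a$ is a nonempty divisor of $X_a$. Let $\Delta'$ be one of its
components. It does not contain $L$. Hence it differs from $X_a\cap\Pi_0$, which is
an irreducible hyperplane section of $X_a$ containing $L$. So
$\Delta'\not\subset\Pi_0$, and by Proposition \ref{prop:fibration} the image of
$\Delta'$ under $\psi$ is dense in $G\times\{a\}$.
This holds for general $a$, so $\Delta_j$ is horizontal for $\psi$.
\eop

\begin{rem}
For $n=8$ the variety $X$ has the same dimension as $G$, and the general fiber of
$\varphi_L$ is expected to consist of four points. The construction then gives no
genus one fibration, and we leave this case open.
\end{rem}

\end{document}
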